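# Nonparametric calibration of spectral statistics of high-dimensional time series at optimal computational cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of a $p\times n$ data matrix must be read to estimate the distribution of a linear spectral statistic when $p/n\to c\in(0,\infty)$ and the population has no known structure. The observations may depend nonlinearly on each other, across coordinates and over time. Under a norm bound, a Poincaré-type inequality and a mixing condition, we prove that linear spectral statistics and traces of polynomials in sample autocovariance matrices are asymptotically normal. We then construct a resampling scheme which uses $m$ observations and at most $mp/n$ uniformly drawn coordinates. It is consistent for every twice continuously differentiable test function if $\log m/\log n\to1$, and under geometric mixing it needs $n^{2+o(1)}$ operations. The condition on $m$ is necessary for every procedure, and the exponent $2$ is optimal. For independent components with Gaussian fourth moment and a polynomial test function of degree $d$, the threshold is $m=n^{1-1/(2d)}$ up to logarithms. The lower bound also holds for procedures which select entries adaptively.

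## 1. Introduction

Let $Y_1,\dots,Y_n$ be consecutive observations of a stationary $p$-dimensional process, and consider

$$\widehat\Sigma_n=\frac1n\sum_{t=1}^nY_tY_t^\top,\qquad \hat T_n(f)=\operatorname{tr}f(\widehat\Sigma_n).$$

Many multivariate tests are based on such linear spectral statistics. When $p$ is proportional to $n$, their fluctuations depend on the population covariance, on fourth-order cumulants and on the serial dependence. The ordinary bootstrap fails in this regime, even for independent Gaussian data (El Karoui and Purdom, 2016).

The known remedies assume independent observations and a model for their coordinates. Lopes, Blandino and Aue (2019) simulate from a fitted independent component model, and Wang and Lopes (2023) from a fitted elliptical model. Dette and Rohde (2024) resample $m=o(\sqrt n)$ observations and keep only $\lfloor mp/n\rfloor$ coordinates. Their method is very cheap, but it requires independent components with fourth moment $3$. It also requires their Representative Subpopulation Condition: one must know in advance how to select coordinates whose covariance matrix has nearly the spectral distribution of the full one.

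For dependent observations, the central limit theorems known to us also rely on a specific structure. They cover separable models (Bai, Li and Pan, 2019; Ren et al., 2026), sums of commuting separable components (Hazarika and Paul, 2026), polynomial traces for linear processes (Bose and Bhattacharjee, 2018) and jointly Gaussian entries (Chatterjee, 2009).

This article removes the representative subpopulation, the component model and the independence of the observations, and it identifies the computational price of doing so.

1. Linear spectral statistics are asymptotically normal for a nonparametric class of high-dimensional time series (Theorem 4.1).
2. Their distribution can be estimated uniformly over this class from a vanishing fraction of the data. Under geometric mixing this takes time $n^{2+o(1)}$ (Theorem 4.2).
3. A subsample of size $(m,mp/n)$ suffices for all smooth test functions **if and only if** $\log m/\log n\to1$ (Corollary 4.4). In the model of Dette and Rohde, we find the exact exponent for each polynomial (Theorem 4.3).

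The construction rests on two facts. First, although uniformly drawn coordinates are not representative, the variance of a polynomial statistic is a polynomial in the sampling fraction. It can therefore be extrapolated. Second, the variance is an average of covariances between the effects of exchanging a single block of observations. These covariances are nearly deterministic, so one subsample determines them. Neither fact involves a limiting spectral distribution.

Several ingredients are borrowed. Block resampling goes back to Künsch (1989), and extrapolation in the resample size to Bickel and Yahav (1988). Ameli et al. (2026) extrapolate spectral distributions from submatrices. Our variance identity is of the type used by Chatterjee (2008), and our concentration assumption is in the spirit of Adamczak and Wolff (2015).

The estimator in Theorem 4.3(a) is a variant of the cycle estimators of Li, Nguyen and Woodruff (2014), Kong and Valiant (2017) and Khetan and Oh (2017). The same exponent occurs for non-adaptive sketches of Schatten norms (Li and Woodruff, 2016). Our lower bound uses moment matching (Lepski, Nemirovski and Spokoiny, 1999) and the mixture martingale of Robbins and Siegmund (1970). Its treatment of adaptivity is related to Fourier bounds for decision trees (Tal, 2020).

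## 2. Preliminaries

We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_\nu$ for the $L^\nu$-norm. The metric $d_{BL}(\mu,\mu')$ is the supremum of $\int\varphi\,d(\mu-\mu')$ over all $1$-Lipschitz functions $\varphi$ bounded by $1$.

For a statistic $T$, let $\mathcal L^0(T)$ be the law of $T-\operatorname{med}T$. An estimator $\hat{\mathcal L}_n$ is called *consistent for $T$* on a class of distributions if

$$\mathbb E\,d_{BL}\big(\hat{\mathcal L}_n,\mathcal L^0(T)\big)\to0\quad\text{uniformly over that class.}$$

Centering at the median avoids growth conditions on $f$. In the model of Dette and Rohde it agrees with their centering up to $o(1)$.

To include autocovariances, we let each observation consist of a fixed number $r$ of vectors, $Y_t=(Y_t^1,\dots,Y_t^r)\in(\mathbb R^p)^r$. For linear spectral statistics, $r=1$. An *array* is a tuple $y=(y^1,\dots,y^r)$ of matrices with $p$ rows and a common number of at most $n$ columns. The data form the array $\mathbf Y=(Y_1,\dots,Y_n)$. Put

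$$\Lambda(y)=1+n^{-1/2}\max_u\|y^u\|.$$

A *trace polynomial* $F$ of degree at most $d$ is a fixed linear combination of the functions

$$y\mapsto\operatorname{tr}\prod_{i=1}^k\frac{y^{u_i}(y^{v_i})^\top}{n},\qquad 1\le k\le d.$$

The divisor is always $n$, whatever the number of columns. Thus $F$ is unchanged by permuting columns or adding zero columns. For $I\subset\{1,\dots,p\}$ we set $F_I(y)=F(P_Iy)$, where $P_I$ annihilates the rows outside $I$. If $f$ is a polynomial, then $\hat T_n(f)-pf(0)$ is a trace polynomial of $\mathbf Y$.

*Model assumptions.* The process $(Y_t)$ is strictly stationary, and its law may depend on $n$. For integers $0\le g<\ell$, put $K=\lfloor n/\ell\rfloor$ and define blocks separated by gaps of length $g$:

$$Z_b=(Y_{(b-1)\ell+g+1},\dots,Y_{b\ell}),\qquad \mathbf Z=(Z_1,\dots,Z_K).$$

We assume that there are constants $\alpha\in(0,1]$ and $C_1,C_2,\dots$ with the following properties.

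**(A1)** $p/n\to c\in(0,\infty)$, and $\|\Lambda(\mathbf Y)\|_\nu\le C_\nu$ for all $\nu\in\mathbb N$.

**(A2)** For every $k\ge1$ and every $\phi\in C^{k+1}$ with bounded derivatives of order $k+1$,

$$\operatorname{Var}\phi(\mathbf Y)\le C_k\Big\{\sum_{j=1}^k\mathbb E|\nabla^j\phi(\mathbf Y)|^2+np\sup_{y,\,|e|=1}|\partial_e^{k+1}\phi(y)|^2\Big\}.$$

**(A3)** $g/\ell\to0$ and $\ell\le n^{1-\alpha}$. There is an array $\tilde{\mathbf Z}=(\tilde Z_1,\dots,\tilde Z_K)$ of independent copies of $Z_1$ such that $\big\||\mathbf Z-\tilde{\mathbf Z}|\big\|_\nu\le C_\nu n^{-\alpha}$ for all $\nu\in\mathbb N$.

Let $\mathcal P_n$ be the class of all such laws for given $p,\ell,g,\alpha$ and $(C_\nu)$.

Assumption (A2) follows from the Poincaré inequality, and its additional terms admit discrete distributions. For independent observations, (A3) holds with $\ell=1$ and $g=0$. By Berbee's coupling and Hölder's inequality, the coupling in (A3) also exists if (A1) holds and the $\beta$-mixing coefficient at lag $g$ is smaller than every power of $1/n$.

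## 3. Admissible processes and the extrapolated subsampling scheme

In the first two examples, $(\psi_j)_{j\ge0}$ is a fixed nonnegative sequence with $\psi_j=O(j^{-\gamma})$ for some $\gamma>3/2$.

**Example 3.1 (Linear processes).** Let $Y_t=\sum_{j\ge0}A_jX_{t-j}$, where the $A_j$ are $rp\times\infty$ matrices with $\|A_j\|\le\psi_j$. The $X_t$ are iid and have independent, centered entries of variance $1$, with uniformly bounded moments of each order. The matrices need not commute, and the fourth moments are arbitrary.

**Example 3.2 (Nonlinear processes).** Let $Y_t=G(\varepsilon_t,\varepsilon_{t-1},\dots)$ be centered. The $\varepsilon_t$ are iid standard Gaussian vectors of any dimension, and

$$|G(x)-G(x')|\le\sum_j\psi_j|x_j-x_j'|.$$

After centering, this includes recursions $Y_t=\Phi(Y_{t-1},\varepsilon_t)$ which are uniformly contractive in the first argument and uniformly Lipschitz in the second.

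**Example 3.3 (Log-concave populations).** The $Y_t$ are iid, centered and log-concave, with covariance matrices of bounded operator norm.

**Proposition 3.4.** *If $p/n\to c\in(0,\infty)$, these processes satisfy (A1)–(A3). In Examples 3.1 and 3.2 one may take $\ell=g\lceil\log n\rceil$ and $g=\lceil n^a\rceil$ with $(\gamma-1/2)^{-1}<a<1$. If $\psi_j$ decays geometrically, $g=\lceil\log^2n\rceil$ suffices.*

Examples 3.1 and 3.2 are preserved when finitely many lags are stacked. Hence traces of polynomials in sample autocovariance matrices, such as portmanteau statistics, are covered.

The following scheme estimates the variance at $4d$ subsample sizes with a common aspect ratio and extrapolates to the full size. Throughout, $m\le n$ and $q=\lfloor mp/n\rfloor$.

**Algorithm 3.5 (Extrapolated subsampling).** Let $F$ have degree at most $d$, and put

$$D=4d,\qquad N=\lceil4Dn/m\rceil,\qquad q_0=\lfloor p/N\rfloor,\qquad k_0=\lfloor K/N\rfloor.$$

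Suppose that $q_0\ge1$, and choose $1\le B\le Dk_0$. Reserve the *probe blocks* $U_i=Z_{2Dk_0+2i-1}$ and $U_i'=Z_{2Dk_0+2i}$ for $i\le B$.

(i) Order the coordinates uniformly at random. Let $I_s$ consist of the first $sq_0$ of them.

(ii) For $s=1,\dots,D$, put $k=sk_0$ and form the windows $W_h=(Z_{h+1},\dots,Z_{h+k-1})$, $0\le h<k$. Draw $h_1,\dots,h_B$ independently and uniformly from $\{0,\dots,k-1\}$. With

$$\Delta_{i,h}=F_{I_s}(W_h,U_i)-F_{I_s}(W_h,U_i'),$$

compute

$$\hat v_s=\frac{k}{2B}\sum_{i=1}^B\Delta_{i,0}\,\Delta_{i,h_i}.$$

(iii) Output $\mathcal N(0,\hat\sigma_n^2)$, where

$$\hat\sigma_n^2=\max\Big\{0,\sum_{s=1}^Dw_s\hat v_s\Big\},\qquad w_s=\prod_{t\in\{0,\dots,D\}\setminus\{s\}}\frac{N-t}{s-t}.$$

Since $4Dk_0\ell\le m$ and $Dq_0\le q$, only the first $m$ observations and at most $q$ coordinates are read.

## 4. Probabilistic properties and optimality of the scheme

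### 4.1. Normal approximation

**Theorem 4.1 (Central limit theorem).** *The following statements hold uniformly over $\mathcal P_n$.*

*(a) If $T=F(\mathbf Y)$ is a trace polynomial, then $\sigma_n^2=\operatorname{Var}T$ is bounded, $\operatorname{med}T-\mathbb ET\to0$, and*

$$d_{BL}\big(\mathcal L^0(T),\mathcal N(0,\sigma_n^2)\big)\to0.$$

*(b) If $f\in C^2[0,\infty)$, the laws $\mathcal L^0(\hat T_n(f))$ are asymptotically tight, and*

$$\inf_{\sigma\ge0}d_{BL}\big(\mathcal L^0(\hat T_n(f)),\mathcal N(0,\sigma^2)\big)\to0.$$

Classical proofs compute the conditional variance of a martingale from a fixed-point equation. We only show that this variance concentrates. It is Hölder continuous in the proportion of altered blocks and coordinates, so concentration in Hamming distance applies (Lemma A.4).

### 4.2. Consistency and computational cost

**Theorem 4.2 (Consistency).**

*(a) For a trace polynomial of degree at most $d$, uniformly over $\mathcal P_n$,*

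$$\mathbb E|\hat\sigma_n^2-\sigma_n^2|\le C\Big\{\Big(\frac nm\Big)^{4d}\big(B^{-1/2}+n^{-\alpha/5}\big)+\sqrt{\frac g\ell}\Big\}.\tag{4.1}$$

*Algorithm 3.5 needs $O(B\ell mq)$ arithmetic operations. With $B=\lceil(n/m)^{8d}\log n\rceil$, it is consistent on $\mathcal P_n$ whenever $m\ge n^{1-\alpha/(21d)}$.*

*(b) Let $f\in C^2[0,\infty)$ and $\log m/\log n\to1$. Let $f_d$ be polynomials of degree at most $d$ which converge to $f$ locally uniformly, together with their first two derivatives. If $d_n\to\infty$ sufficiently slowly, Algorithm 3.5 applied to $f_{d_n}-f_{d_n}(0)$, with $B$ as in (a), is consistent for $\hat T_n(f)$ on $\mathcal P_n$. It needs at most $\ell\,n^{2+o(1)}$ operations.*

The permitted growth of $d_n$ depends on $(f_d)$, on $m$ and on the class, but not on the unknown distribution. For independent or geometrically mixing data the cost is $n^{2+o(1)}$. This is of smaller order than the cost of one standard eigenvalue decomposition of $\widehat\Sigma_n$.

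### 4.3. The number of entries that must be read

We say that a procedure *reads $Q$ entries* if it inspects at most $Q$ entries of $\mathbf Y$. Each entry may be selected using independent randomization and all values seen before. Computing time is unrestricted.

Let $\mathcal G_n$ be the class of iid $\mathcal N(0,\Sigma)$ samples with $I_p\preceq\Sigma\preceq2I_p$. The *independent component model* is the model of Dette and Rohde without a representative subpopulation. That is, $Y_t=AX_t$ with a $p\times\infty$ matrix $A$ of bounded norm, and the $X_{ti}$ are iid with a fixed law of mean $0$, variance $1$ and fourth moment $3$.

**Theorem 4.3 (Exact exponent).** *Let $p/n\to c\in(0,\infty)$, and let $f$ be a polynomial of degree $d\ge1$.*

*(a) If $m/n^{1-1/(2d)}\to\infty$, there is an estimator based on $m$ observations and at most $q$ random coordinates which is consistent for $\hat T_n(f)$ in the independent component model.*

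*(b) No procedure which reads $Q\le n^{2-1/d}(\log n)^{-12}$ entries is consistent for $\hat T_n(f)$ on $\mathcal G_n$, even along a subsequence.*

The threshold for $m$ is thus $n^{1/2}$ for the trace and $n^{3/4}$ for $\operatorname{tr}(\widehat\Sigma_n-I_p)^2$. In particular, some structural condition is unavoidable in the range $m=o(\sqrt n)$ studied by Dette and Rohde.

If the constants $C_\nu$ are large enough, then $\mathcal G_n\subset\mathcal P_n$ by Proposition 3.4.

**Corollary 4.4.** *Suppose that $\mathcal G_n\subset\mathcal P_n$. Every $f\in C^2[0,\infty)$ admits an estimator which uses $m$ observations and at most $q$ coordinates and is consistent for $\hat T_n(f)$ on $\mathcal P_n$ if and only if $\log m/\log n\to1$.*

*Proof.* Sufficiency is Theorem 4.2(b). If $m\le n^{1-\epsilon}$ along a subsequence, then $mq=O(n^{2-2\epsilon})$ there. Theorem 4.3(b) applies to $f(x)=x^d$ with $d>1/(2\epsilon)$. ∎

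## 5. An application to tests and confidence intervals

Under serial dependence, the location of $\hat T_n(f)$ involves all autocovariances. Trace polynomials with $r>1$ allow inference on $\Sigma=\mathbb EY_tY_t^\top$ itself.

Let $(Y_t)$ be $\mathbb R^p$-valued and let $f(x)=\sum_{k=0}^da_kx^k$. Put $L=\ell\lfloor K/d\rfloor$ and $n'=L-\ell$. For $u=1,\dots,d$ define

$$Y_t^u=Y_{t+(u-1)L},\qquad S_u=\frac1{n'}\sum_{t=1}^{n'}Y_t^u(Y_t^u)^\top,$$

and set

$$\hat\vartheta_n=a_0p+\sum_{k=1}^da_k\operatorname{tr}(S_1\cdots S_k).$$

Up to a constant, this is a trace polynomial of the stacked process with $r=d$ and sample size $n'$. Let $\hat\sigma_n^2$ be the output of Algorithm 3.5 for it, with $n^{1-o(1)}=m\le n'$ and $B$ as in Theorem 4.2.

**Corollary 5.1.** *For the processes of Proposition 3.4, $\hat\sigma_n=O_{\mathbb P}(1)$ and*

$$\mathbb E\,d_{BL}\Big(\mathcal L\big(\hat\vartheta_n-\operatorname{tr}f(\Sigma)\big),\mathcal N(0,\hat\sigma_n^2)\Big)\to0.$$

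*If $\liminf_n\operatorname{Var}\hat\vartheta_n>0$, the interval $\hat\vartheta_n\pm z_{1-\tau/2}\hat\sigma_n$ covers $\operatorname{tr}f(\Sigma)$ with probability tending to $1-\tau$. Here $z_{1-\tau/2}$ is the standard normal quantile.*

For $f(x)=(x-1)^2$ the target is $|\Sigma-I_p|^2$. Under the same nondegeneracy condition, rejecting $H_0:\Sigma=I_p$ when $\hat\vartheta_n>z_{1-\tau}\hat\sigma_n$ gives asymptotic level $\tau$, although the serial dependence is unknown. The power tends to one when $|\Sigma-I_p|\to\infty$. This separation rate is optimal already for independent Gaussian data (Cai and Ma, 2013).

## 6. Conclusion

Simultaneous subsampling of observations and coordinates can calibrate spectral statistics without a representative subpopulation, for a general class of time series. A vanishing fraction of the data suffices. A saving by a fixed power of $n$ is possible for each polynomial, but not for all test functions at once.

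Three limitations remain.

(i) The results are asymptotic. The extrapolation weights are large, and we give no data-driven choice of $\ell$, $g$ or $d_n$. We make no claim about performance in moderate samples.

(ii) Theorems 4.1 and 4.2 require moments of all orders. Only Theorem 4.3(a) is proved under four moments.

(iii) Extreme eigenvalues and processes with long memory are not covered.

## Appendix A. Preliminary bounds

Throughout Appendices A–C, $F$ is a trace polynomial of degree at most $d$. Constants $C$ may depend on $F$ and on the constants defining $\mathcal P_n$, but not on $n$ or on the law within the class. We write $\overline X=X-\mathbb EX$. For a polynomial $\phi$, put $\Gamma\phi=\sum_{j\ge1}|\nabla^j\phi|$.

By (A1) and (A3), $\Lambda(\tilde{\mathbf Z})\le\Lambda(\mathbf Y)+|\mathbf Z-\tilde{\mathbf Z}|$ has bounded moments of every order. The same therefore holds for any concatenation of at most $K$ independent copies of $Z_1$. Note also that $K\ge n^\alpha/2$ and $\ell/n\le1/K$.

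**Lemma A.1.** *If $\phi$ is a polynomial and $\nu\ge2$ is a power of two, then*

$$\|\overline{\phi(\mathbf Y)}\|_\nu\le C\|\Gamma\phi(\mathbf Y)\|_\nu,$$

*where $C$ depends on $\nu$ and on the degree of $\phi$.*

*Proof.* For $\nu=2$, use (A2) with $k$ equal to the degree. Suppose that the claim holds for $\nu$, and assume $\mathbb E\phi(\mathbf Y)=0$. Put $x=\|\phi(\mathbf Y)\|_{2\nu}$ and $y=\|\Gamma\phi(\mathbf Y)\|_{2\nu}$, which are finite by (A1). The product rule gives

$$\Gamma(\phi^\nu)\le C\sum_{i=1}^\nu|\phi|^{\nu-i}(\Gamma\phi)^i.$$

By the case of exponent two, Hölder's inequality and the induction hypothesis,

$$x^{2\nu}=\operatorname{Var}\big(\phi(\mathbf Y)^\nu\big)+\|\phi(\mathbf Y)\|_\nu^{2\nu}\le C\sum_{i=1}^\nu x^{2\nu-2i}y^{2i}.$$

Hence $x\le Cy$. ∎

Consider the trace of a product of boundedly many factors, each of which is a fixed matrix, a matrix $y^u/\sqrt n$, or its transpose. Its $j$th derivative is a sum of boundedly many multilinear forms

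$$n^{-j/2}\operatorname{tr}(M_1e_1M_2e_2\cdots M_je_j).$$

Here $e_1,\dots,e_j$ are components of the $j$ directions, in some order and possibly transposed. The *pieces* $M_i$ are the products lying cyclically between the differentiated factors, and an empty product is an identity matrix. Inserting matrix units for the $e_i$ shows that the Euclidean norm of this form is

$$n^{-j/2}\prod_{i=1}^j|M_i|\le\prod_{i=1}^j\Big(\frac{\operatorname{rank}M_i}{n}\Big)^{1/2}\|M_i\|.\tag{A.1}$$

**Lemma A.2.** *Let $F^\circ(y)$ be the value of $F$ after a total of $\rho$ prescribed rows and columns of $y$ have been set to zero. Then*

$$\Gamma(F-F^\circ)(y)\le C\Lambda(y)^{2d}\sqrt{\rho/n}.$$

*Proof.* We have $F^\circ(y)=F(PyP')$ for diagonal projections $P$ and $P'$. Replace the occurrences of these projections by identities, one at a time. This writes $F-F^\circ$ as a bounded sum of traces, each containing a factor $I-P$ or $I-P'$. In (A.1), one piece then has rank at most $\rho$ and the others have rank at most $Cn$. The product of their operator norms is at most $\Lambda(y)^{2d}$. ∎

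Since $\Lambda$ is convex, it follows that

$$|(F-F^\circ)(y)-(F-F^\circ)(\tilde y)|\le C\sqrt{\rho/n}\,\big(\Lambda(y)+\Lambda(\tilde y)\big)^{2d}|y-\tilde y|.\tag{A.2}$$

Deleting all rows gives $F^\circ=0$ and $\rho=p$, so both bounds apply to $F$ itself. In particular, $\operatorname{Var}F(\mathbf Y)\le C$ by Lemma A.1.

Next, delete the rows outside $I$ and the columns outside $Z_1,\dots,Z_k$. Then replace the blocks by their independent copies, using (A.2) and (A3). For $k\le K$ this yields

$$\Big\|\overline{F(\mathbf Y)-F_I(\tilde Z_1,\dots,\tilde Z_k)}\Big\|_2\le C\Big(\frac{p-\#I}n+\frac g\ell+\frac{K-k+1}K\Big)^{1/2}+Cn^{-\alpha}.\tag{A.3}$$

**Lemma A.3.** *Let $w,\tilde w$ be deterministic arrays of the same size, consisting of fewer than $K$ blocks. Let $\rho$ be $\#(I\triangle\tilde I)$ plus the number of columns in which $w$ and $\tilde w$ differ. Then*

$$\big\|\overline{F_I(w,Z_1)}\big\|_4\le C\Lambda(w)^{2d}K^{-1/2},$$

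$$\big\|\overline{F_I(w,Z_1)-F_{\tilde I}(\tilde w,Z_1)}\big\|_4\le C\big(\Lambda(w)+\Lambda(\tilde w)\big)^{2d}K^{-1/2}\sqrt{\rho/n}.$$

*Proof.* Up to a constant, $F_I(w,z)$ is a bounded linear combination of functions

$$\phi(z)=\operatorname{tr}\prod_{i=1}^k\frac{(z^{v_i})^\top G_iz^{u_i}}n,\qquad1\le k\le d.$$

The $G_i$ are products of $P_I$ and of matrices $w^u(w^v)^\top/n$. By telescoping, the difference in the second assertion has the same form, where one $G_i$ contains a factor

$$P_I-P_{\tilde I}\qquad\text{or}\qquad\big(w^u(w^v)^\top-\tilde w^u(\tilde w^v)^\top\big)/n.$$

That $G_i$ has rank at most $2\rho$, and by cyclicity we may take it to be $G_1$. Both assertions therefore follow from

$$\|\overline{\phi(Z_1)}\|_4\le C\frac{\sqrt\ell}n\,|G_1|\prod_{i>1}\|G_i\|.\tag{A.4}$$

To prove (A.4), normalize $\|G_i\|=1$ for $i>1$. In (A.1), let $M_1$ be the piece containing $G_1$. There are two cases.

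- If $M_1$ also contains a neighbouring factor $z$, the form has norm at most $Cn^{-1}\Lambda(z)^{2d}\big(|G_1z^{u_1}|+|G_1^\top z^{v_1}|\big)$.
- Otherwise both neighbours are differentiated. Then $j\ge2$, $M_1=G_1$, and the next piece has at most $\ell$ rows. The norm is at most $Cn^{-1}\Lambda(z)^{2d}\sqrt\ell\,|G_1|$.

For a unit vector $x$, stationarity gives $\mathbb E(x^\top Y_t^u)^2\le\mathbb E\Lambda(\mathbf Y)^2$. Lemma A.1 then gives $\|x^\top Y_t^u\|_8\le C$. By Minkowski's inequality, $\big\||GZ_1^u|\big\|_8\le C\sqrt\ell\,|G|$ for every matrix $G$. Hölder's inequality and Lemma A.1 now yield (A.4). ∎

For deterministic arrays $w,w'$, define

$$\kappa_I(w,w')=K\operatorname{Cov}\big(F_I(w,Z_1),F_I(w',Z_1)\big).$$

**Lemma A.4.** *Let $W$ and $W'$ be the concatenations of two prescribed subfamilies of a family of independent copies of $Z_1$. Each subfamily has fewer than $K$ members, and they may overlap. Let $I$ be an independent, uniformly drawn set of coordinates of prescribed size. Then*

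$$\mathbb E\big|\overline{\kappa_I(W,W')}\big|\le CK^{-1/5}.$$

*Proof.* Let $\omega$ consist of $I$ and the at most $2K$ blocks involved. Write $\kappa(\omega)=\kappa_I(W,W')$ and $\Lambda(\omega)=\Lambda(W)+\Lambda(W')$, and define

$$\operatorname{dist}(\omega,\tilde\omega)=\frac{\#(I\triangle\tilde I)+\ell\cdot\#\{\text{blocks which differ}\}}n.$$

Reveal the elements of $I$ one at a time, and then the blocks. For a $1$-Lipschitz function, the resulting martingale increments are bounded by $2/n$ and $\ell/n$, respectively. Its variance is thus at most

$$4p/n^2+2K\ell^2/n^2\le C/K.$$

Put $R=K^{1/(80d)}$ and $\Omega_R=\{\Lambda\le R\}$. By Lemma A.3, $|\kappa|\le C\Lambda^{4d}$ everywhere, and

$$|\kappa(\omega)-\kappa(\tilde\omega)|\le CR^{4d}\operatorname{dist}(\omega,\tilde\omega)^{1/2}\qquad(\omega,\tilde\omega\in\Omega_R).$$

We may assume that $K$ is so large that $\mathbb P(\Omega_R)\ge1/2$. Let $\mu$ be a median of $\kappa$ conditionally on $\Omega_R$. The compact sets $\Omega_\pm=\Omega_R\cap\{\pm(\kappa-\mu)\ge0\}$ have probability at least $1/4$.

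The functions $\operatorname{dist}(\cdot,\Omega_\pm)$ have variance at most $C/K$ and vanish on these sets. Their means are therefore at most $CK^{-1/2}$. On $\Omega_R$,

$$|\kappa-\mu|\le CR^{4d}\max_\pm\operatorname{dist}(\cdot,\Omega_\pm)^{1/2}.$$

Since $|\mu|\le CR^{4d}$ and all moments of $\Lambda$ are bounded,

$$\mathbb E|\kappa-\mu|\le CK^{1/20-1/4}+C\,\mathbb E\big[\Lambda^{4d}\mathbf 1_{\{\Lambda>R\}}\big]\le CK^{-1/5}.$$

Finally, $\mathbb E|\overline\kappa|\le2\mathbb E|\kappa-\mu|$. ∎

**Lemma A.5.** *If $d_{BL}(\mathcal L(T-a),\mathcal N(0,\sigma^2))\le\epsilon$, then*

$$d_{BL}\big(\mathcal L^0(T),\mathcal N(0,\sigma^2)\big)\le C\sqrt\epsilon$$

*with a universal constant $C$. For small $\epsilon$, also $|\operatorname{med}T-a|\le C\sqrt\epsilon\,(1+\sigma)$.*

*Proof.* We may assume that $\epsilon>0$ is small. Test against a function which rises linearly from $0$ to $1$ on $[x,x+\sqrt\epsilon]$. This gives

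$$\mathbb P(T-a\ge x+\sqrt\epsilon)\le\mathcal N(0,\sigma^2)\big((x,\infty)\big)+\sqrt\epsilon.$$

For $x=5\sigma\sqrt\epsilon$, the right side is below $1/2$. Together with the symmetric estimate, this bounds the median. Translating $\mathcal N(0,\sigma^2)$ by $t$ changes it by at most $\min(|t|,|t|/\sigma)\le2|t|/(1+\sigma)$ in $d_{BL}$. This proves the first assertion. ∎

## Appendix B. Proof of Theorem 4.1

### B.1. Trace polynomials

Fix $I$ and $k\le K$. Let $\zeta_1,\dots,\zeta_k$ be the martingale differences of $F_I(\tilde Z_1,\dots,\tilde Z_k)$ with respect to $\mathcal F_b=\sigma(\tilde Z_1,\dots,\tilde Z_b)$.

Let $W^{(b)}$ consist of these $k$ blocks except $\tilde Z_b$. Obtain $W'^{(b)}$ from it by replacing the blocks after $b$ with fresh copies. Then $\zeta_b$ is the conditional expectation, given $\mathcal F_b$, of $F_I(W^{(b)},\tilde Z_b)$ centered with respect to $\tilde Z_b$. Writing its square by means of the two independent continuations gives

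$$\mathbb E[\zeta_b^2\mid\mathcal F_{b-1}]=\frac1K\,\mathbb E\big[\kappa_I(W^{(b)},W'^{(b)})\mid\mathcal F_{b-1}\big].\tag{B.1}$$

Now take all coordinates and $k=K$. By Lemmas A.3 and A.4,

$$\sum_b\mathbb E\zeta_b^4\le\frac CK,\qquad \mathbb E\Big|\sum_b\mathbb E[\zeta_b^2\mid\mathcal F_{b-1}]-\operatorname{Var}F(\tilde{\mathbf Z})\Big|\le CK^{-1/5}.$$

The martingale central limit theorem states that the conditional Lindeberg condition and convergence in probability of the summed conditional variances to $\sigma^2$ imply convergence to $\mathcal N(0,\sigma^2)$ (Hall and Heyde, 1980, Corollary 3.1). It applies along any sequence of laws in $\mathcal P_n$ for which the bounded variances converge. A subsequence argument and (A.3) give, uniformly,

$$d_{BL}\big(\mathcal L(\overline{F(\mathbf Y)}),\mathcal N(0,\sigma_n^2)\big)\to0.$$

Lemma A.5 completes the proof of (a).

### B.2. Smooth test functions

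Let $\varphi\in C^2[0,\infty)$ be supported in $[0,2R]$, and put $\tilde\varphi(x)=\varphi(x^2)$. Up to an additive constant,

$$\phi(y):=\operatorname{tr}\varphi(yy^\top/n)=\tfrac12\operatorname{tr}\tilde\varphi(\mathcal X),\qquad \mathcal X=\frac1{\sqrt n}\begin{pmatrix}0&y\\y^\top&0\end{pmatrix}.$$

In an eigenbasis of $\mathcal X$, the first two derivatives of $\operatorname{tr}\tilde\varphi(\mathcal X)$ in a symmetric direction $E$ are

$$\sum_i\tilde\varphi'(\lambda_i)E_{ii}\qquad\text{and}\qquad\sum_{i,j}\frac{\tilde\varphi'(\lambda_i)-\tilde\varphi'(\lambda_j)}{\lambda_i-\lambda_j}E_{ij}^2.$$

At equal eigenvalues the quotient is read as $\tilde\varphi''(\lambda_i)$. These formulas hold for polynomials and extend to $C^2$ functions by approximation. Thus $|\nabla\phi|\le C\sup|\tilde\varphi'|$ and $|\partial_e^2\phi|\le\sup|\tilde\varphi''|/n$ for $|e|=1$. Assumption (A2) with $k=1$ gives

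$$\operatorname{Var}\hat T_n(\varphi)\le C(R)\,\|\varphi\|_{C^2}^2.$$

Apply this to $\varphi=(f-f_d)\chi$, where $\chi$ is smooth, equals $1$ on $[0,R]$ and vanishes beyond $2R$. Since $\mathbb P(\|\widehat\Sigma_n\|>R)\le C/R$,

$$\inf_a\mathbb E\min\big\{2,|\hat T_n(f)-\hat T_n(f_d)-a|\big\}\le\epsilon_d:=\inf_{R\ge1}\Big\{\frac CR+C(R)\|f-f_d\|_{C^2[0,2R]}\Big\}.$$

The constants here do not depend on $d$, so $\epsilon_d\to0$. Put $\sigma_{n,d}^2=\operatorname{Var}\hat T_n(f_d)$. Part (a) and Lemma A.5 yield

$$\limsup_n\ \sup_{\mathcal P_n}\ d_{BL}\big(\mathcal L^0(\hat T_n(f)),\mathcal N(0,\sigma_{n,d}^2)\big)\le C\sqrt{\epsilon_d}\tag{B.2}$$

with a universal $C$. For each $d$, the variances $\sigma_{n,d}^2$ are bounded. Letting $d\to\infty$ proves both assertions in (b). ∎

## Appendix C. Proof of Theorem 4.2

### C.1. The variance is a polynomial in the subsample size

For $s=0,\dots,N$, define

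$$v(s)=\mathbb E\operatorname{Var}\big(F_{I_s}(\tilde Z_1,\dots,\tilde Z_{sk_0})\mid I_s\big).$$

Each monomial of $F$ involves at most $d$ rows and at most $d$ blocks. Group the monomials by their exact set $\mathcal R$ of rows and their exact set $J$ of blocks:

$$F_I(\tilde Z_1,\dots,\tilde Z_k)=\sum_{\mathcal R\subset I}\ \sum_{J\subset\{1,\dots,k\}}t_{\mathcal R,J},\qquad1\le\#\mathcal R,\,\#J\le d.$$

The blocks are iid and $F$ is symmetric in them. Hence $\operatorname{Cov}(t_{\mathcal R,J},t_{\mathcal R',J'})$ depends on $(J,J')$ only through the sizes of $J\cap J'$, $J\setminus J'$ and $J'\setminus J$. The number of pairs with given sizes is a constant multiple of $\binom{k}{\#(J\cup J')}$. Moreover, with $\rho=\#(\mathcal R\cup\mathcal R')$,

$$\mathbb P(\mathcal R\cup\mathcal R'\subset I_s)=\binom{sq_0}\rho\Big/\binom p\rho.$$

For $k=sk_0$, both factors are polynomials in $s$ of degree at most $2d$. Therefore $v$ is a polynomial of degree at most $D$, with $v(0)=0$. Lagrange interpolation gives

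$$v(N)=\sum_{s=1}^Dw_sv(s),\qquad|w_s|\le N^D.\tag{C.1}$$

Since $p-Nq_0<N$ and $K-Nk_0<N$, the estimate (A.3) implies

$$|v(N)-\sigma_n^2|\le C\big(\sqrt{g/\ell}+\sqrt{N/K}+n^{-\alpha}\big).\tag{C.2}$$

### C.2. Estimation of $v(s)$

Let $\tilde v_s$ and $\tilde\Delta_{i,h}$ be the quantities of Algorithm 3.5 computed from $\tilde{\mathbf Z}$, with the same random choices. By Lemma A.3, $\|\tilde\Delta_{i,h}\|_4\le CK^{-1/2}$.

Let $F^\circ$ delete the probe block. Then $\Delta_{i,h}$ is a difference of two values of $F-F^\circ$, with $\rho\le\ell$. By (A.2) and (A3),

$$\|\Delta_{i,h}-\tilde\Delta_{i,h}\|_2\le CK^{-1/2}n^{-\alpha}.$$

The Cauchy–Schwarz inequality gives $\mathbb E|\hat v_s-\tilde v_s|\le Cn^{-\alpha}$.

Condition on $I_s$ and on the windows $\tilde W_h$, which contain no probe block. The variables $\frac k2\tilde\Delta_{i,0}\tilde\Delta_{i,h_i}$ are then iid, with mean

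$$\mu_s=\frac1K\sum_{h=0}^{k-1}\kappa_{I_s}(\tilde W_0,\tilde W_h).$$

Their unconditional second moment is bounded, so $\mathbb E|\tilde v_s-\mu_s|\le CB^{-1/2}$.

The windows $\tilde W_0$ and $\tilde W_h$ share $k-1-h$ blocks, whereas the arrays in (B.1) share $b-1$. Taking expectations in (B.1) and summing over $b$ therefore shows that $\mathbb E\mu_s=v(s)$. By Lemma A.4, $\mathbb E|\mu_s-v(s)|\le CK^{-1/5}$. Altogether,

$$\mathbb E|\hat v_s-v(s)|\le C(B^{-1/2}+n^{-\alpha/5}).$$

Combining this with (C.1), (C.2) and $N\le Cn/m$ proves (4.1).

Suppose that $m\ge n^{1-\alpha/(21d)}$, and choose $B$ as in the theorem. Then $B=O(n^{8\alpha/21}\log n)$ and $k_0\ge n^{20\alpha/21}/C$, so the algorithm is defined for large $n$. The right side of (4.1) tends to zero because $4/21<1/5$. Consistency follows from Theorem 4.1(a) and

$$d_{BL}\big(\mathcal N(0,\sigma^2),\mathcal N(0,\sigma'^2)\big)\le|\sigma^2-\sigma'^2|^{1/2}.$$

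### C.3. Computational cost and part (b)

Write each factor of a trace word as $M_i+E_i$, where $M_i$ comes from the window and $E_i$ from the probe. Then

$$\operatorname{tr}\prod_i(M_i+E_i)-\operatorname{tr}\prod_iM_i=\sum_j\operatorname{tr}\Big[\prod_{i<j}(M_i+E_i)\;E_j\prod_{i>j}M_i\Big].$$

Each $E_j$ is a product of matrices with inner dimension at most $\ell$. By cyclicity, each summand can be evaluated by applying the remaining factors to at most $\ell$ vectors. One application costs $O(mq)$ operations, using the data directly without forming $M_i$. The term $\operatorname{tr}\prod_iM_i$ cancels in $\Delta_{i,h}$ and is never computed. The total cost is $O(B\ell mq)$.

For (b), fix $d$. Part (a) and (B.2) give an $n_d$ such that, for $n\ge n_d$, the risk for $\hat T_n(f)$ is at most $C\sqrt{\epsilon_d}+1/d$ and the cost is at most $\ell n^{2+1/d}$. We may take $(n_d)$ increasing. Every sequence $d_n\to\infty$ with $n_{d_n}\le n$ has the required properties. ∎

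## Appendix D. Proof of Theorem 4.3

### D.1. The limiting variance

We use the central limit theorem of Bai and Silverstein (2004), extended to $p\times\infty$ matrices $A$ by Zou et al. (2022). In the independent component model, suppose that the spectral distribution of $\Sigma=AA^\top$ converges to $H$. Then $\hat T_n(f)$, suitably centered, converges to $\mathcal N(0,\sigma_H^2)$, where

$$\sigma_H^2=-\frac1{2\pi^2}\oint\!\!\oint\frac{f(z_1)f(z_2)}{(\underline m(z_1)-\underline m(z_2))^2}\,d\underline m(z_1)\,d\underline m(z_2).$$

The contours are disjoint and enclose the limiting spectrum. The Stieltjes transform $\underline m$ solves

$$z=-\frac1{\underline m}+c\int\frac{t}{1+t\underline m}\,dH(t).$$

Put $H_j=\int t^j\,dH$, and substitute $x=-1/\underline m$ on large contours. Then $z=x+c\sum_{j\ge1}H_jx^{1-j}$. If $f(z)=\sum_jb_jx^j$ is the resulting Laurent expansion, taking residues gives

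$$\sigma_H^2=2\sum_{j=1}^djb_jb_{-j}.$$

The moment $H_{2d}$ enters only through $b_{-d}$, and no higher moment enters. With $a_d\ne0$ the leading coefficient of $f$,

$$\sigma_H^2=2cd^2a_d^2H_{2d}+\text{a polynomial in }c,H_1,\dots,H_{2d-1}.\tag{D.1}$$

### D.2. Proof of (a)

By (D.1), Lemma A.5 and a subsequence argument, it suffices to estimate $p^{-1}\operatorname{tr}\Sigma^k$ consistently for each $k\le2d$.

Put $\delta=m/(4dn)$. Let $\Pi_1,\dots,\Pi_{2d}$ be independent diagonal matrices whose diagonal entries are iid, equal to $1/\delta$ with probability $\delta$ and to $0$ otherwise. Let $S_1,\dots,S_{2d}$ be the averages of $Y_tY_t^\top$ over disjoint groups of $\lfloor m/(2d)\rfloor$ observations. The estimator

$$\hat H_k=p^{-1}\operatorname{tr}(\Pi_1S_1\cdots\Pi_kS_k)$$

is unbiased. It uses only coordinates selected by some $\Pi_i$. Their number is binomial with mean at most $mp/(2n)$, so it is at most $q$ with probability tending to one. On the exceptional event we output $0$.

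Expand the product using $\Pi_i=I_p+\overline{\Pi_i}$ and $S_i=\Sigma+\overline{S_i}$. For every fixed matrix $M$,

$$\mathbb E(\operatorname{tr}M\overline{\Pi_i})^2\le\delta^{-1}\sum_jM_{jj}^2,\qquad\mathbb E(\operatorname{tr}M\overline{S_i})^2\le\frac Cm|M|^2.$$

Each term of the expansion is linear in each of its independent centered factors. Its second moment therefore cannot decrease under the following successive replacements:

- $\overline{\Pi_i}$ is replaced by $\delta^{-1/2}$ times a diagonal matrix of independent signs;
- $\overline{S_i}$ is replaced by $\sqrt{C/m}$ times a matrix of independent standard Gaussians.

By the identity behind (A.1), a term with $j\ge1$ Gaussian factors has second moment at most $C\delta^{-k}(p/m)^j\le C\delta^{-2k}$. A nonconstant term without Gaussian factors has second moment at most $C\delta^{-k}p$. Hence

$$\operatorname{Var}\hat H_k\le C\big\{(p\delta^k)^{-1}+(p\delta^k)^{-2}\big\}.$$

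This tends to zero because $p\delta^{2d}\to\infty$. ∎

### D.3. Proof of (b)

*Step 1: Two priors.* Put $C_0=\exp(1)\sup_n\sqrt{1+n/p}$ and $\theta_*=1/(2C_0)<1/5$. For $\iota\in\{0,1\}$, let $\pi_\iota$ be the law of $\theta_*J/(2d)$, where $J$ is binomial$(2d,1/2)$ conditioned to have parity $\iota$.

The $2d$th finite difference annihilates polynomials of degree below $2d$, but not $x^{2d}$. Thus the moments of $\pi_0$ and $\pi_1$ agree below order $2d$ and differ at order $2d$.

Let $u_1,\dots,u_p$ be independent and uniform on $\{-1,1\}^p$, and independently let $\theta_1,\dots,\theta_p$ be iid with law $\pi_\iota$. Set

$$\Sigma=I_p+\frac1p\sum_{i=1}^p\theta_iu_iu_i^\top.$$

Since $\|p^{-1}\sum_iu_iu_i^\top\|\to4$ (Yin, Bai and Krishnaiah, 1988), we have $I_p\preceq\Sigma\preceq2I_p$ with probability tending to one.

By Marčenko and Pastur (1967), the spectral distribution of $\Sigma-I_p$ converges in probability to the law whose Stieltjes transform $s$ solves

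$$z=-\frac1s+\int\frac{\theta}{1+\theta s}\,d\pi_\iota(\theta).$$

Expansion at infinity shows that its $j$th moment is $\int\theta^jd\pi_\iota$ plus a polynomial in lower moments of $\pi_\iota$. The two limiting spectral distributions of $\Sigma$ thus share their first $2d-1$ moments and differ in the next. By (D.1), the two limiting variances differ.

A consistent estimator would therefore distinguish the priors with error probability tending to zero. We show that the total variation distance between the two laws of the inspected data tends to zero.

*Step 2: Reduction to one spike.* The data can be generated as

$$\mathbf Y=\mathbf X+\sum_{i=1}^p\sqrt{\theta_i/p}\;u_iv_i^\top,$$

where $\mathbf X$ and the vectors $v_i\in\mathbb R^n$ have independent standard Gaussian entries. Change the laws of the $\theta_i$ from $\pi_0$ to $\pi_1$ one at a time. In each step, the other spikes can be regarded as part of the procedure's independent randomization, on which we condition.

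It is therefore enough to consider a deterministic procedure which reads exactly $Q$ distinct entries of

$$\mathbf X+\sqrt{\theta/p}\;x,\qquad x=uv^\top.$$

We must bound the total variation distance between the cases $\theta\sim\pi_0$ and $\theta\sim\pi_1$ by $o(1/p)$, uniformly over such procedures.

*Step 3: Expansion of the likelihood ratio.* Let $\mathcal E$ be the set of the $np$ positions. Realize entry $e$ as the endpoint of a Brownian motion on $[0,1]$ with drift $\sqrt{\theta/p}\,x_e$. Concatenate these paths in the order of inspection. After time $Q$, continue through the remaining positions in a fixed order.

This gives a process $(\beta_t)_{t\le np}$ and a predictable label $e(t)\in\mathcal E$. The inspected data are a function of $(\beta_t)_{t\le Q}$. Under the law $\mathbb P_0$ corresponding to $\theta=0$, the process $\beta$ is a standard Brownian motion.

For $0\le i\le k$ and $\mathbf e\in\mathcal E^{k-i}$, define recursively

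$$M_{k,0}(t;\mathbf e)=\mathbb E[x_{e_1}\cdots x_{e_k}],\qquad M_{k,i}(t;\mathbf e)=\int_0^tM_{k,i-1}(s;e(s),\mathbf e)\,d\beta_s.$$

Put $M_k=M_{k,k}$. This is a square integrable martingale, and it vanishes for odd $k$.

Given $x$, Girsanov's theorem identifies the likelihood ratio as the stochastic exponential of $\sqrt{\theta/p}\int x_{e(s)}d\beta_s$. Expand it in iterated integrals and average over $x$. The likelihood ratio at time $Q$ becomes

$$\sum_{j\ge0}(\theta/p)^jM_{2j}(Q).$$

The interchange is justified because $\sum_k(\theta/p)^{k/2}\mathbb E|x|^k/\sqrt{k!}<\infty$ for $\theta\le1/5$. By moment matching, the total variation distance is at most

$$\sum_{j\ge2d}(\theta_*/p)^j\,\mathbb E_0|M_{2j}(Q)|.\tag{D.2}$$

At time $np$, the $k$th iterated integral is $|x|^k\mathrm{He}_k(\langle x,\mathbf X\rangle/|x|)/k!$, where $\mathrm{He}_k$ is the Hermite polynomial. This holds whatever the order of inspection. With an independent copy $x'=u'v'^\top$, it follows that

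$$\mathbb E_0M_{2j}(Q)^2\le\mathbb E_0M_{2j}(np)^2=\frac{\mathbb E\langle u,u'\rangle^{2j}\;\mathbb E\langle v,v'\rangle^{2j}}{(2j)!}.$$

The two moments are at most $(p\min\{2j,p\})^j$ and $(2j(n+2j))^j$, respectively. Since $\min\{2j,p\}(n+2j)\le2j(n+p)$, we obtain

$$\big(\mathbb E_0M_{2j}(Q)^2\big)^{1/2}\le(C_0p)^j.\tag{D.3}$$

Hence the terms of (D.2) with $j>j_*:=\lceil3\log_2n\rceil$ sum to at most $n^{-3}$.

*Step 4: Terms of low order under adaptive inspection.* Fix $k=2j\le2j_*$. Define

$$V_{k,0}=M_{k,0}^2,\qquad V_{k,i}(t;\mathbf e)=\int_0^tV_{k,i-1}(s;e(s),\mathbf e)\,ds.$$

Let $\mathcal S$ be the random set of inspected positions. By symmetry of $M_{k,0}$,

$$V_{k,k}(Q)=\frac1{k!}\,\mathbb E_{x,x'}\Big(\sum_{e\in\mathcal S}x_ex_e'\Big)^k\le k^{3j}Q^j.\tag{D.4}$$

Here $\mathcal S$ is held fixed in the expectation. The sum is multilinear of degree three in the independent signs $u_iu_i'$ and the Gaussians $v_t,v_t'$, and its second moment is $Q$. Hypercontractivity bounds its $L^k$-norm by $(k-1)^{3/2}\sqrt Q$, which gives the inequality.

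We next use the Robbins–Siegmund bound. Let $M$ be a continuous martingale starting at zero, and let $\eta,\epsilon>0$. With probability at least $1-\epsilon$,

$$M_t^2\le(\langle M\rangle_t+\eta)\log\frac{\langle M\rangle_t+\eta}{\eta\epsilon^2}\qquad\text{for all }t.\tag{D.5}$$

Indeed, average $\exp(sM_t-s^2\langle M\rangle_t/2)$ over $s\sim\mathcal N(0,1/\eta)$ and apply the maximal inequality for nonnegative supermartingales.

Take $\eta=(Q+1)^{-k}$ and $\epsilon=n^{-6}(np)^{-k}$. With $\mathbb P_0$-probability at least $1-n^{-6}$, (D.5) holds simultaneously for all martingales $M_{k,i}(\cdot;\mathbf e)$ with $i\ge1$. Put $\lambda=(\log n)^3$. We claim that on this event, for large $n$,

$$M_{k,i}(t;\mathbf e)^2\le\lambda^i\big\{V_{k,i}(t;\mathbf e)+\eta(Q+1)^i\big\}\tag{D.6}$$

for all $i$, all $\mathbf e$ and all $t\le Q$.

For $i=0$ this is clear. Suppose that it holds for $i-1$. Since it holds for every label, we may insert the adaptively chosen label $e(s)$ and integrate. This gives

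$$\langle M_{k,i}(\cdot;\mathbf e)\rangle_t+\eta\le\lambda^{i-1}\big\{V_{k,i}(t;\mathbf e)+\eta(Q+1)^i\big\}.$$

As $|M_{k,0}|\le k^{k/2}$, we have $V_{k,i}\le(kQ)^k$. The logarithm in (D.5) is therefore $O(k\log n)=O(\log^2n)$, which is eventually at most $\lambda$. This proves (D.6).

Use (D.4) and (D.6) on this event, and (D.3) with the Cauchy–Schwarz inequality on its complement. For large $n$ and all $j\le j_*$,

$$\mathbb E_0|M_{2j}(Q)|\le\big((\log n)^5\sqrt Q\big)^j+n^{-3}(C_0p)^j.$$

By assumption, $(\log n)^5\sqrt Q/p\le Cn^{-1/(2d)}/\log n$. Consequently (D.2) is at most

$$Cn^{-1}(\log n)^{-2d}+Cn^{-3}=o(1/p).$$

All estimates hold for each sufficiently large $n$, so the conclusion also holds along subsequences. ∎

## Appendix E. Proofs of Proposition 3.4 and Corollary 5.1

*Proof of Proposition 3.4.* Put $\Psi=\sum_j\psi_j$. In Examples 3.1 and 3.2, Young's convolution inequality shows that $\mathbf Y$ is a $\Psi$-Lipschitz function of the innovations in the Euclidean norm. The inequalities below extend from finitely to countably many innovations by convergence in every $L^\nu$.

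**Assumption (A1).** For Example 3.1 we use the following result of Vershynin (2011). If $A$ has $p$ rows and $X$ has $n$ columns and independent centered entries with bounded fifth moments, then

$$\mathbb E\|AX\|\le C\|A\|(\sqrt p+\sqrt n).$$

The matrix $AX$ is a sum of independent rank-one terms, one for each entry of $X$. The $\nu$th moments of their norms sum to at most $Cnp\|A\|^\nu$. For $\nu\ge4$, the Hoffmann-Jørgensen inequality gives

$$\big\|\,\|AX\|\,\big\|_\nu\le C\big\{\mathbb E\|AX\|+(np)^{1/\nu}\|A\|\big\}\le C\|A\|\sqrt n.$$

Summing over the lags proves (A1).

In Example 3.2, $x^\top\mathbf Y^ux'$ is a centered $\Psi$-Lipschitz function of Gaussian variables for all unit vectors $x,x'$. Gaussian concentration and a net of cardinality $9^{p+n}$ give (A1).

In Example 3.3, $\|\mathbf Y^u\|\le C\sqrt n$ with probability tending to one (Adamczak et al., 2010). Borell's lemma for norms of log-concave vectors extends this to all moments.

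**Assumption (A2).** In Example 3.2 this follows from the Gaussian Poincaré inequality. A log-concave law has Poincaré constant at most a universal multiple of the operator norm of its covariance (Bizeul, Klartag and Lehec, 2026, Theorem 1.1). Tensorization then covers Example 3.3.

For Example 3.1, write $\mathbf Y=V\xi=\sum_i\xi_iv_i$, where the $\xi_i$ enumerate the innovation entries and $\|V\|\le\Psi$. For a function $\varphi$ of one variable and $|s|\le2$, Taylor's formula gives

$$\operatorname{Var}\varphi(\xi_i)\le\mathbb E\big(\varphi(\xi_i)-\varphi(s)\big)^2\le C\Big\{\sum_{j=1}^k\varphi^{(j)}(s)^2+\sup|\varphi^{(k+1)}|^2\Big\}.$$

Integrate over $s\in[-2,2]$ against the law of $\xi_i$, which gives this interval mass at least $3/4$. The Efron–Stein inequality then yields

$$\operatorname{Var}\phi(\mathbf Y)\le C\sum_{j=1}^k\mathbb E\sum_i\big\langle\nabla^j\phi(\mathbf Y),v_i^{\otimes j}\big\rangle^2+C\sum_i|v_i|^{2k+2}\sup_{y,|e|=1}|\partial_e^{k+1}\phi(y)|^2.$$

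The inner products are diagonal entries of $(V^\top)^{\otimes j}\nabla^j\phi$. Their squares thus sum to at most $\Psi^{2j}|\nabla^j\phi|^2$. Also, $\sum_i|v_i|^{2k+2}\le\Psi^{2k+2}rnp$. This proves (A2).

**Assumption (A3).** This is immediate in Example 3.3. In the other two examples, construct $\tilde Z_b$ by replacing the innovations up to time $(b-1)\ell$ with copies drawn afresh for each $b$. The resulting blocks are iid copies of $Z_1$.

Each coordinate of $Y_{(b-1)\ell+t}$ changes by at most $C(\sum_{j\ge t}\psi_j^2)^{1/2}$ in $L^\nu$. This follows from the Marcinkiewicz–Zygmund inequality in Example 3.1 and from Gaussian concentration in Example 3.2. Minkowski's inequality gives

$$\big\||\mathbf Z-\tilde{\mathbf Z}|\big\|_\nu\le C\Big(Kp\sum_{j>g}j\psi_j^2\Big)^{1/2}\le Cn\,g^{1/2-\gamma}.$$

For the stated polynomial choice of $g$, (A3) follows with a sufficiently small $\alpha>0$. Under geometric decay and with $g=\lceil\log^2n\rceil$, the middle expression is smaller than every power of $1/n$. ∎

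*Proof of Corollary 5.1.* The stacked process is stationary, and its data array is a rearranged subarray of $\mathbf Y$. Its blocks are disjoint tuples of the original blocks, and $n'/n\to1/d$. It therefore satisfies (A1)–(A3), with adjusted constants, and Theorems 4.1 and 4.2 apply.

It remains to bound the bias. In Example 3.3 the $S_u$ are independent, so the bias is zero. In the other examples, the $d$ stretches are separated by gaps of length $\ell$. In each stretch, replace all innovations up to the end of the preceding stretch by fresh copies. This makes the stretches independent and preserves their laws. The statistic computed from them has mean exactly $\operatorname{tr}f(\Sigma)$.

As above, the replacement changes the array by at most $C(p\sum_{j>\ell}j\psi_j^2)^{1/2}=o(1)$ in every $L^\nu$. By (A.2), $\mathbb E\hat\vartheta_n-\operatorname{tr}f(\Sigma)\to0$. This proves the first assertion. The coverage statement follows from (4.1) and Slutsky's lemma. ∎
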